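\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wl}{W_{\mathrm{loc}}}
\newcommand{\Wg}{W_{\mathrm{col}}}
\newcommand{\Wlb}{\overline{W}_{\mathrm{loc}}}
\newcommand{\Wgb}{\overline{W}_{\mathrm{col}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Maximal Sustainable Work Extraction from Controlled Quantum Emitters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much ergotropy can be maintained in two-level emitters that decay into independent photonic baths. The controller may apply any drive, detuning, pulse sequence or entangling interaction. It may also measure a fraction $\eta$ of each emitter's fluorescence by any method and feed back the results. For any number of emitters, the largest time-averaged work per emitter that local unitaries can extract is exactly $[\sqrt{(2-\eta)/(1-\eta)}-1]/2$ for $\eta\le 2/3$ and $\eta/(2-\eta)$ for $\eta\ge 2/3$, in units of the transition energy. Below $\eta=2/3$ the optimum is reached by a constant drive whose detuning follows a homodyne current. Entangling control therefore gives no gain. Joint detection does: two emitters whose light is mixed before it is measured exceed the limit for every $2/3\le\eta<1$. Finally, for unmonitored emitters with arbitrary mutual interactions, we show that even collective extraction yields less than $0.296$ per emitter.
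\end{abstract}

\maketitle

\section{Introduction}

A quantum battery stores energy that can later be withdrawn by a unitary operation~\cite{alicki,campaioli}. The amount that can be withdrawn is its ergotropy~\cite{allahverdyan}. When the cells are quantum emitters, spontaneous emission removes energy and changes the entropy. A driving field can replace the energy, but it cannot remove entropy. This limits the charge that can be held for a long time, however strong the field is.

Paulson, Terletska and Fotso~\cite{paulson} studied this problem for one two-level system (TLS) under two protocols. For a continuous drive they found that the late-time ergotropy grows with the detuning over the range they examined. For periodic $\pi$ pulses they found almost no dependence on the detuning. Their comparison raises the question of which protocol is best among all possible ones.

Optima are known within particular families. In units of the transition energy, a constant resonant drive gives a stationary ergotropy of at most $(\sqrt2-1)/2$~\cite{morrone}; see also Ref.~\cite{farina}. Morrone, Rossi and Genoni~\cite{morrone} showed that monitoring the fluorescence with efficiency $\eta$ increases the extractable work, and they compared three detection methods numerically, without feedback. Homodyne feedback on the driving amplitude~\cite{wang,wmw} was applied to charging by Mitchison, Goold and Prior~\cite{mitchison}, who obtained the inversion $\eta/(2-\eta)$ by optimizing the gain. Yao and Shao~\cite{yao} treated spin chains. For coherent control alone, Sauer, Gneiting and Buchleitner~\cite{sauer} showed how to constrain asymptotic cycles through quantities that no Hamiltonian can change. We follow that strategy, using the von Neumann entropy.

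Here we optimize over the control Hamiltonian, the measurement on each emitter's light and the feedback rule simultaneously, for any number of interacting emitters. The largest sustainable local ergotropy per emitter is
\begin{equation}
w_\eta=\begin{cases}
\dfrac12\left(\sqrt{\dfrac{2-\eta}{1-\eta}}-1\right), & 0\le\eta\le\dfrac23,\\[3mm]
\dfrac{\eta}{2-\eta}, & \dfrac23\le\eta<1 .
\end{cases}
\label{main}
\end{equation}
The two values quoted above are thus optimal among all such protocols at $\eta=0$ and for $\eta\ge2/3$, respectively. At every efficiency in between, both can be exceeded. We also show that interference between the emitted fields breaks the limit. To our knowledge, the general bound, the first branch of Eq.~\eqref{main} for $\eta>0$, and the gain from joint detection are new.

Section~\ref{model} defines the model and the allowed protocols. Section~\ref{method} introduces the measures of work and derives an entropy inequality for a monitored emitter. Section~\ref{results} proves Eq.~\eqref{main}, gives protocols that attain it, and treats joint detection and collective extraction. Section~\ref{conclusion} concludes, and the Appendices contain the remaining calculations.

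\section{Model of monitored emitters coupled to photonic baths}\label{model}

We consider $N$ identical TLSs with levels $\ket g$ and $\ket e$. Work is measured in units of the transition energy, so the battery Hamiltonian is $\sum_j\ket e\bra e_j$. Each emitter decays at rate $\Gamma$ into its own vacuum bath. The controller may use a lossless ancilla of finite dimension $D$, which is not counted as part of the battery. In the rotating frame and without monitoring,
\begin{equation}
\dot\rho=-i[H(t),\rho]+\Gamma\sum_{j=1}^N\mathcal D[\sigma_j^-]\rho ,
\label{me}
\end{equation}
where $\sigma^-=\ket g\bra e$ and $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$. The Hamiltonian $H(t)$ acts on emitters and ancilla and is unrestricted. As in Ref.~\cite{paulson}, the control is assumed not to alter the dissipator. The model of that work is $N=D=1$ with $H=[\Delta\sigma_z+\Omega(t)\sigma_x]/2$.

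A fraction $\eta\in[0,1)$ of each emitter's light is collected, and the fraction $\eps=1-\eta$ is lost. To describe a general protocol, we divide the time $[0,T]$ into finitely many intervals of arbitrary lengths. An interval of length $\tau$ has three steps.

(i) An arbitrary unitary acts on the emitters and the ancilla.

(ii) Each emitter decays. With $\lambda=e^{-\Gamma\tau}$,
\begin{align}
\ket g&\to\ket g\ket{0,0},\nonumber\\
\ket e&\to\sqrt\lambda\,\ket e\ket{0,0}\nonumber\\
&\quad+\sqrt{1-\lambda}\,\ket g\left(\sqrt\eta\,\ket{1,0}+\sqrt\eps\,\ket{0,1}\right),
\label{iso}
\end{align}
where the two numbers count photons in its collected mode and its lost mode.

(iii) The $N$ collected modes are measured in a prescribed order, each by an arbitrary positive operator-valued measure (POVM).

Every unitary and every POVM may depend on all earlier outcomes, including those of other emitters. The initial state is arbitrary. We call this a protocol with \emph{separate detection}. If step (iii) is replaced by one measurement on all collected modes, we speak of \emph{joint detection}.

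Pulse sequences have this form directly. Equation~\eqref{me} and the usual equations for photon counting, homodyne or heterodyne detection with feedback arise as $\tau\to0$~\cite{wm}. Our upper bounds do not depend on the interval lengths, so they hold in these limits too. We write outcomes as discrete; for continuous outcomes the sums become integrals.

\section{Method: Ergotropy and the entropy balance}\label{method}

For a TLS state $\sigma$, let $n=\bra e\sigma\ket e$, let $p\le1/2$ be the smaller eigenvalue, and let $d=\sqrt{\det\sigma}=\sqrt{p(1-p)}$. Then $p\le n\le1-p$, and the ergotropy is~\cite{allahverdyan}
\begin{equation}
W(\sigma)=n-p .
\end{equation}
Its incoherent part is $\max(2n-1,0)$, and the remainder is its coherent part~\cite{francica20}.

Let $\rho(t)$ be the state conditioned on the outcomes of all completed intervals, with single-emitter marginals $\rho_j(t)$. The local ergotropy per emitter is
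\begin{equation}
\Wl=\frac1N\sum_jW(\rho_j).
\end{equation}
We write $\Wg\ge\Wl$ for the ergotropy of the joint state of the emitters, divided by $N$. A bar denotes the average over $t\in[0,T]$, over measurement records and, where relevant, over $j$. The extracting unitary may therefore depend on the record, as for daemonic ergotropy~\cite{francica17,morrone}. Since ergotropy is convex, our upper bounds also hold when the record is discarded.

Let $S$ be the von Neumann entropy and $h(p)=-p\ln p-(1-p)\ln(1-p)$. For a TLS, $S(\sigma)=h(p)=s(d)$ with
\begin{equation}
s(d)=h\!\left(\tfrac12-\sqrt{\tfrac14-d^2}\right),\qquad 0\le d\le\tfrac12 .
\end{equation}
For $d\ge1/2$ we set $s(d)=\ln2+2d-1$. The function $s$ is familiar from the entanglement of formation~\cite{wootters}. It is increasing, convex in $d$, and concave in $d^2$ (Appendix~\ref{appA}).

The following lemma bounds the entropy change caused by one monitored emitter, whatever its correlations with other systems.

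\begin{lemma}\label{lem1}
Let $\rho_{AB}$ be a state of an emitter $A$ and a finite-dimensional system $B$, with marginal $\sigma$ on $A$. Let $A$ undergo the decay \eqref{iso} while $B$ is idle, and let the collected mode be measured, with outcome $m$. Then
\begin{multline}
\E\,S(\rho_{AB|m})-S(\rho_{AB})\\
\ge\Gamma\int_0^\tau\left[s(\sqrt\eps\,n_t)-S(\sigma_t)\right]dt ,
\label{step}
\end{multline}
where $\sigma_t$ is the state $\sigma$ after unmonitored decay for a time $t$, and $n_t=ne^{-\Gamma t}$ is its population.
\end{lemma}

\emph{Proof.} We first remove $B$. Decay and measurement form a channel from $A$ to the emitter together with a classical register holding $m$. This channel cannot increase the mutual information with $B$. Writing out the entropies gives
\begin{equation}
\E\,S(\rho_{AB|m})-S(\rho_{AB})\ge\E\,S(\sigma_{|m})-S(\sigma),
\label{dpi}
\end{equation}
where $\sigma_{|m}$ is the conditional state of the emitter.

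Next we compute the mean of $\sqrt{\det\sigma_{|m}}$. Refining a POVM can only lower $\E\,S(\sigma_{|m})$. We may therefore take its elements to be $\ket{v_m}\bra{v_m}$ on the span of $\ket0$ and $\ket1$, with $\sum_m|\langle v_m|0\rangle|^2=1$. The map \eqref{iso} is a decay into the lost mode with survival probability $\lambda_1=1-\eps(1-\lambda)$, followed by a decay into the collected mode with survival probability $\lambda_2=\lambda/\lambda_1$. The first multiplies the population by $\lambda_1$ and the coherence by $\sqrt{\lambda_1}$. It gives a state $\sigma'$ with
\begin{equation}
\det\sigma'=\lambda_1d^2+\lambda_1(1-\lambda_1)n^2 .
\label{detad}
\end{equation}
The second, together with outcome $m$, has the Kraus operator
\begin{multline}
K_m=\langle v_m|0\rangle\left(\ket g\bra g+\sqrt{\lambda_2}\,\ket e\bra e\right)\\
+\langle v_m|1\rangle\sqrt{1-\lambda_2}\,\sigma^- .
\label{kraus}
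\end{multline}
This matrix is triangular, so $|\det K_m|=\sqrt{\lambda_2}\,|\langle v_m|0\rangle|^2$. If $P_m$ is the probability of $m$, then $P_m\sigma_{|m}=K_m\sigma'K_m^\dagger$, and hence
\begin{equation}
P_m\sqrt{\det\sigma_{|m}}=|\det K_m|\sqrt{\det\sigma'} .
\label{detm}
\end{equation}
(The same multiplicativity underlies the known evolution laws for concurrence~\cite{konrad,vogelsberger}.) Summing over $m$ gives $\E\sqrt{\det\sigma_{|m}}=\tilde d_\tau$, where
\begin{equation}
\tilde d_t^{\,2}=e^{-\Gamma t}d^2+\eps\,e^{-\Gamma t}(1-e^{-\Gamma t})\,n^2 .
\label{dt}
\end{equation}
By convexity of $s$, the right side of Eq.~\eqref{dpi} is at least $s(\tilde d_\tau)-s(\tilde d_0)$.

If $\sigma$ is the ground state, the lemma is trivial. Otherwise $\tilde d_t>0$ for $t>0$, and Eq.~\eqref{dt} gives $\partial_t\tilde d_t^{\,2}=\Gamma(\eps n_t^2-\tilde d_t^{\,2})$. Let $k$ be the derivative of $s$ with respect to $d^2$. Concavity in $d^2$ implies
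\begin{align}
\partial_ts(\tilde d_t)&=\Gamma\,k(\tilde d_t)\,(\eps n_t^2-\tilde d_t^{\,2})\nonumber\\
&\ge\Gamma\left[s(\sqrt\eps\,n_t)-s(\tilde d_t)\right].
\end{align}
Finally, $\det\sigma_t$ is given by Eq.~\eqref{dt} with $\eps$ replaced by $1$, so $s(\tilde d_t)\le S(\sigma_t)$. Integration yields Eq.~\eqref{step}. $\square$

We also need a scalar inequality, which is proved in Appendix~\ref{appA}.

\begin{lemma}\label{lem2}
Let $n\ge0$, $0\le p\le1/2$ and $\delta\ge0$ satisfy $n+p\le1$ and $s(\sqrt\eps\,n)\le h(p)+\delta$. Then $n-p\le w_\eta+\delta$. For $\delta=0$, equality holds exactly at the point $(n_*,p_*)$ given by $p_*(1-p_*)=\eps n_*^2$ and
\begin{equation}
n_*=\begin{cases}
1/\big[2\sqrt{\eps(1+\eps)}\big], & \eta\le2/3,\\[1mm]
1/(1+\eps), & \eta\ge2/3 .
\end{cases}
\label{nstar}
\end{equation}
\end{lemma}

\section{Results}\label{results}

We first bound the work for all protocols with separate detection, and then show that the bound is attained. After comparing it with the protocols of Ref.~\cite{paulson}, we relax the two locality assumptions, on detection and on extraction, in turn.

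\subsection{Work extraction under arbitrary control}

\begin{theorem}\label{thm1}
Every protocol with separate detection satisfies
\begin{equation}
\Wlb\le w_\eta+\delta_T,\qquad
\delta_T=\frac{\ln2+N^{-1}\ln D}{\Gamma T}.
\label{bound}
\end{equation}
For every $N$ and $D$, the supremum over protocols of $\limsup_{T\to\infty}\Wlb$ equals $w_\eta$.
\end{theorem}

\emph{Proof of the bound.} We follow the mean entropy of the conditional state of emitters and ancilla. Step (i) does not change it. Operations on different emitters commute, so steps (ii) and (iii) can be carried out for one emitter at a time, in the order of measurement. Each time we apply Lemma~\ref{lem1}, with $B$ the other emitters and the ancilla.

When the turn of emitter $j$ comes, its marginal $\sigma$ is conditioned on the earlier outcomes of the same interval. Averaging over these outcomes returns its marginal just after step (i). The integrand in Eq.~\eqref{step} is convex in $\sigma$, because $s$ is convex and $S$ is concave. By Jensen's inequality, the averaged bound remains valid with $\sigma_t$ replaced by $\rho_j(t)$.

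We now sum over emitters and intervals. The total increase of the entropy is at most $\ln(2^ND)$, so
\begin{equation}
\overline{s(\sqrt\eps\,n_j)}-\overline{S(\rho_j)}\le\delta_T .
\end{equation}
Convexity of $s$ and concavity of $h$ then give
\begin{equation}
s(\sqrt\eps\,\bar n)\le\overline{S(\rho_j)}+\delta_T\le h(\bar p)+\delta_T .
\label{balance}
\end{equation}
Since $\bar n+\bar p\le1$ and $\Wlb=\bar n-\bar p$, Lemma~\ref{lem2} gives Eq.~\eqref{bound}. $\square$

As $T\to\infty$, Eq.~\eqref{balance} reduces to
\begin{equation}
\bar p\,(1-\bar p)\ge(1-\eta)\,\bar n^2 .
\label{tradeoff}
\end{equation}
This is the least passive energy $\bar p$ that must accompany a stored energy $\bar n$. It holds even if the controller encodes the charge in entangled states, or uses some of the $N$ emitters to cool the others.

\subsection{Work extraction from an optimally driven TLS}\label{optimal}

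To complete the proof of Theorem~\ref{thm1}, we control each emitter independently, starting from $\ket g$. In step (i) we rotate it to a state with population $n_*$ and real coherence. In step (iii) we measure its collected mode in the basis $(\ket0\pm i\ket1)/\sqrt2$.

Because the coherence is real, Eq.~\eqref{kraus} gives probability $1/2$ to each outcome. By Eq.~\eqref{detm}, both outcomes lead to the same determinant $\tilde d_\tau^{\,2}$. Iterating Eq.~\eqref{dt} over $l$ intervals of length $\tau$ gives
\begin{equation}
d^2=\eps\lambda(1-\lambda^l)\,n_*^2\le\eps n_*^2\le n_*(1-n_*),
\end{equation}
where the last step uses $n_*\le1/(1+\eps)$. The bound $d^2\le n_*(1-n_*)$ shows that the next rotation exists. The bound $d^2\le\eps n_*^2$ shows that $W\ge n_*-p_*=w_\eta$ just after it. Within an interval the population falls, and the determinant rises, by at most $\Gamma\tau$. Since $p_*<1/2$, we have $W\ge w_\eta-O(\Gamma\tau)$ at all times and for every record. Letting $\tau\to0$ proves the second statement of Theorem~\ref{thm1}. The use of an unbiased measurement to make the purity deterministic goes back to Jacobs~\cite{jacobs}.

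The optimum is also a stationary state of continuous feedback. Suppose that decay channels $c_k$ are observed by homodyne detection, with currents $I_k=\sqrt\eta\,\langle c_k+c_k^\dagger\rangle+\xi_k$, where the $\xi_k$ are unit white noises. Adding the Hamiltonian $\sum_kI_kF_k$ gives the Wiseman--Milburn equation~\cite{wm}
\begin{multline}
\dot\rho=-i[H,\rho]+\sum_k\Big(\mathcal D[c_k]\rho+\mathcal D[F_k]\rho\\
-i\sqrt\eta\,[F_k,c_k\rho+\rho c_k^\dagger]\Big).
\label{wmeq}
\end{multline}
In all the cases below its stationary state is unique (Appendix~\ref{appB}).

For $\eta<2/3$ we take $c=\sqrt\Gamma\sigma^-$, $H=\Omega\sigma_x/2$ and $F=f\sigma_z/2$. The Rabi frequency is then constant, and the detuning is $\Delta(t)=fI(t)$. The Bloch vector obeys
\begin{align}
\dot x&=-\tfrac12(\Gamma+f^2)x,\nonumber\\
\dot y&=-\Omega z-\tfrac12(\Gamma+f^2)y+f\sqrt{\eta\Gamma}\,(1+z),\nonumber\\
\dot z&=\Omega y-\Gamma(1+z).
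\end{align}
Let $y_*=2\sqrt{n_*-(1+\eps)n_*^2}$, which is positive in this range, and choose
\begin{equation}
\Omega=\frac{2\Gamma n_*}{y_*},\qquad f=\frac{2\sqrt{\eta\Gamma}\,n_*}{y_*}.
\label{params}
\end{equation}
Substitution shows that $(0,y_*,2n_*-1)$ is stationary. Its determinant is $n_*(1-n_*)-y_*^2/4=\eps n_*^2$, so its ergotropy is exactly $w_\eta$. No record is needed at the time of extraction. Feedback from fluorescence to a qubit's frequency has been realized by Campagne-Ibarcq \emph{et al.}~\cite{campagne}. The quadrature measured here is the one that performed best in the feedback-free simulations of Ref.~\cite{morrone}.

For $\eta\ge2/3$ the optimal state is diagonal, with $z=\eta/(2-\eta)$. It is produced by the known scheme $H=0$, $F=-\sqrt{\Gamma/\eta}\,\sigma_y$~\cite{wang,mitchison}.

For $0<\eta<2/3$, no member of that family of amplitude-feedback schemes is optimal. In this family $H\propto\sigma_y$ and $F=f\sigma_y/2$, and the stationary state has $y=0$. With $r^2=x^2+z^2$, Eq.~\eqref{wmeq} gives
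\begin{equation}
\partial_tr^2=4\Gamma(d^2-n^2)-f^2r^2-2f\sqrt{\eta\Gamma}\,(z+r^2).
\end{equation}
For $r>0$, the terms containing $f$ add up to at most $\eta\Gamma(z+r^2)^2/r^2$. Stationarity therefore requires
\begin{equation}
4(d^2-\eps n^2)\ge\eta\,(1-r^2)(1-z^2/r^2).
\end{equation}
At $(n_*,p_*)$ the left side vanishes and the right side is positive, so this point cannot be reached.

As an example, $w_{1/3}\approx0.291$. At the same efficiency the inverted state gives $0.2$, and the best constant drive without monitoring gives $0.207$. Equation~\eqref{nstar} also shows how the optimal charge is stored. It is entirely coherent for $\eta\le(3-\sqrt5)/2$, where $n_*\le1/2$. It is entirely incoherent for $\eta\ge2/3$, and has both parts in between.

\subsection{Work extraction under constant drives and $\pi$ pulses}

For the two protocols of Ref.~\cite{paulson}, $\eta=0$ and the limit is $w_0=(\sqrt2-1)/2$. Under a constant drive, the stationary solution of Eq.~\eqref{me} has $d=n=\Omega^2/(\Gamma^2+4\Delta^2+2\Omega^2)$. Thus
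\begin{equation}
W=n-\tfrac12+\sqrt{\tfrac14-n^2}.
\end{equation}
This is concave in $n$ and equals $w_0$ when
\begin{equation}
\Gamma^2+4\Delta^2=2(\sqrt2-1)\,\Omega^2 .
\end{equation}
For the values $\Omega=30$ and $\Gamma=2$ of Ref.~\cite{paulson}, the growth reported for $\Delta\le8$ continues up to $\Delta\approx13.6$. Beyond that point $W$ falls towards zero. By Theorem~\ref{thm1}, no time-dependent drive has a long-time average above this peak.

Now consider instantaneous $\pi_x$ pulses at arbitrary times. The modulus of the coherence decays as $e^{-\Gamma t/2}$. The inversion obeys $\dot z=-\Gamma(1+z)$ between pulses and changes sign at each pulse. Neither law involves $\Delta$, so $W$ is exactly independent of the detuning. At late times $W$ approaches
\begin{equation}
\max(z,0)=\tfrac12(|z|-z^2)+\tfrac12(z+z^2).
\end{equation}
The first term is at most $1/8$. The second equals $-\partial_t(z^2)/(4\Gamma)$, and it averages to zero because $z^2$ is bounded and continuous across pulses. No sequence of such pulses sustains more than $1/8$.

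\subsection{Work extraction with joint detection}

Theorem~\ref{thm1} allows any entangling feedback, but requires each emitter's light to be measured on its own. This requirement cannot be dropped.

\begin{theorem}\label{thm2}
Let $N=2$ and $0<\eta<1$. For all sufficiently small $\kappa$, there is a feedback scheme \eqref{wmeq} with joint homodyne detection whose stationary state has
\begin{equation}
\Wl=\frac{\eta}{2-\eta}+\frac{4\eta^2(1-\eta)}{(2-\eta)^3}\,\kappa+O(\kappa^2).
\label{gain}
\end{equation}
In particular, $\Wl>w_\eta$ can be sustained for every $2/3\le\eta<1$.
\end{theorem}

\emph{Proof.} We mix the two fields on a balanced beam splitter and measure orthogonal quadratures at its outputs. This arrangement is known from entanglement generation by fluorescence detection~\cite{lewalle}. The observed channels are
\begin{equation}
c_+=\sqrt{\tfrac\Gamma2}\,(\sigma_1^-+\sigma_2^-),\quad
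c_-=i\sqrt{\tfrac\Gamma2}\,(\sigma_1^--\sigma_2^-).
\end{equation}
Since $\mathcal D[c_+]+\mathcal D[c_-]=\Gamma\sum_j\mathcal D[\sigma_j^-]$, the decay itself is unchanged. With $\kappa=\tan\theta$, define the orthonormal basis
\begin{align}
\ket\phi&=\cos\theta\,\ket{ee}+\sin\theta\,\ket{gg},\nonumber\\
\ket\chi&=\cos\theta\,\ket{gg}-\sin\theta\,\ket{ee},\nonumber\\
\ket+&=(\ket{ge}+\ket{eg})/\sqrt2,\nonumber\\
\ket-&=i(\ket{ge}-\ket{eg})/\sqrt2 .
\label{basis}
\end{align}
Let $\rho$ be diagonal in this basis, with weights
\begin{equation}
p_\phi:p_+:p_-:p_\chi=1:u:u:uv,\qquad 0<u,v<1 .
\end{equation}
Appendix~\ref{appB} constructs $F_\pm$ and $H$ that make $\rho$ stationary whenever
\begin{align}
(1-u)(1-\kappa^2u)&=\eta\,(1+\kappa u)^2,\nonumber\\
(1-v)(1-\kappa^2v)&=\eta\,(1-\kappa v)^2 .
\label{uv}
\end{align}
At $\kappa=0$ the solution is $u=v=\eps$. For small $\kappa$, the implicit function theorem gives $u=\eps-2\eta\eps\kappa+O(\kappa^2)$ and $v=\eps+2\eta\eps\kappa+O(\kappa^2)$. Both marginals of $\rho$ are diagonal, with inversion
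\begin{equation}
z=\cos2\theta\;\frac{1-uv}{1+2u+uv}>0 .
\end{equation}
Hence $\Wl=z$, and expanding in $\kappa$ gives Eq.~\eqref{gain}. $\square$

The baths here are independent and the stationary state has full rank. The gain is therefore distinct from the protection by dark states that a common bath provides~\cite{quach,khoudiri}. Pairing the emitters gives the same gain per emitter for every even $N$.

\subsection{Work extraction by collective unitaries}

A unitary acting on all emitters can also draw work from their correlations. Let $S_{\rm col}$ be the entropy of their joint conditional state divided by $N$. Their total correlation per emitter is $\mathcal I=N^{-1}\sum_jS(\rho_j)-S_{\rm col}$.

\begin{theorem}\label{thm3}
Every protocol with separate detection satisfies
\begin{equation}
\Wgb\le w_\eta+\overline{\mathcal I}+\delta_T .
\label{col1}
\end{equation}
For $\eta=0$ and $D=1$, every protocol also satisfies
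\begin{equation}
\Wgb\le w_0+\frac{\sqrt{1+9w_0^2}-1}{2}+\delta_T<0.296+\delta_T .
\label{col2}
\end{equation}
\end{theorem}

\emph{Proof.} Define $p_{\rm col}\le1/2$ by $h(p_{\rm col})=S_{\rm col}$. By subadditivity and concavity, a state with mean population $n'$ has entropy at most $Nh(n')$. Every state unitarily equivalent to that of the emitters therefore has $p_{\rm col}\le n'\le1-p_{\rm col}$. It follows that
\begin{equation}
\Wgb\le\bar n-\bar p_{\rm col},\qquad\bar n+\bar p_{\rm col}\le1 .
\label{colp}
\end{equation}
The first inequality in Eq.~\eqref{balance} gives $s(\sqrt\eps\,\bar n)\le h(\bar p_{\rm col})+\overline{\mathcal I}+\delta_T$. Lemma~\ref{lem2} then gives Eq.~\eqref{col1}. Equation~\eqref{col2} is derived in Appendix~\ref{appC}. $\square$

If the initial state is a product and the drives are local, then $\mathcal I=0$, even when the records are shared between controllers. In that case $w_\eta$ is also the exact limit for collective extraction. For interacting emitters, Eq.~\eqref{col2} shows that correlations raise the unmonitored limit by less than $43\%$, uniformly in $N$.

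\section{Conclusion}\label{conclusion}

We have found the exact limit $w_\eta$ on the local ergotropy that independently decaying emitters can sustain under arbitrary control and separate detection. Without detection, a constant drive with a suitable detuning is already optimal among all protocols, while $\pi_x$ pulses sustain at most $1/8$. For $0<\eta<2/3$, the limit is attained by letting the detuning follow a homodyne current. For $\eta\ge2/3$, it is attained by stabilizing a population inversion. Interactions and lossless ancillas do not change the limit, but interference of the emitted fields can exceed it.

Two questions remain open. For interacting, unmonitored emitters and collective extraction, we have only placed the optimum between $w_0\approx0.207$ and $0.296$. For joint detection, we have proved a strict gain when $\eta\ge2/3$, but have not determined its largest value or whether it persists at low efficiency.

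\appendix

\section{Scalar inequalities}\label{appA}

For $0<d<1/2$, write $p=1/(1+e^{2a})$ with $a>0$. Then $d=1/(2\cosh a)$, $1-2p=\tanh a$ and $h'(p)=2a$. Hence
\begin{equation}
k(d)=\frac{2a}{\tanh a},\qquad s'(d)=2d\,k(d)=\frac{2a}{\sinh a}.
\end{equation}
As $d$ rises to $1/2$, $a$ falls to zero, so $k$ decreases to $2$ and $s'$ increases to $2$. For $d\ge1/2$ we have $k=1/d$ and $s'=2$. Thus $s$ is increasing, convex in $d$, and concave in $d^2$ on the whole half-line.

To prove Lemma~\ref{lem2}, let $r_*=1-2p_*=\sqrt{1-4\eps n_*^2}$. Equation~\eqref{nstar} gives
\begin{equation}
r_*=\begin{cases}\sqrt{\eps/(1+\eps)}, & \eta\le2/3,\\ (1-\eps)/(1+\eps), & \eta\ge2/3 .\end{cases}
\end{equation}
In both cases $1/2\le r_*<1$ and $n_*-p_*=w_\eta$. Put $\beta=h'(p_*)=2\operatorname{artanh}r_*$, so that $\beta\ge2r_*\ge1$, and put $b=2\eps n_*/r_*$. The tangent lines of the convex function $s$ and the concave function $h$ give
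\begin{align}
s(\sqrt\eps\,n)&\ge h(p_*)+\beta b\,(n-n_*),\nonumber\\
h(p)&\le h(p_*)+\beta\,(p-p_*).
\label{tangents}
\end{align}
The hypothesis of the lemma therefore implies
\begin{equation}
b\,(n-n_*)-(p-p_*)\le\delta/\beta .
\label{lin}
\end{equation}
For $\eta\le2/3$ we have $b=1$, and the claim follows. For $\eta\ge2/3$ we have $b=(1-r_*)/r_*$ and $n_*+p_*=1$, so that
\begin{equation}
(n-n_*)+(p-p_*)\le0 .
\label{lin2}
\end{equation}
Adding $2r_*$ times Eq.~\eqref{lin} to $2r_*-1$ times Eq.~\eqref{lin2} gives $n-p-w_\eta\le2r_*\delta/\beta\le\delta$.

For $\delta=0$, the point $(n_*,p_*)$ satisfies the hypotheses and gives equality. Conversely, equality requires the second line of Eq.~\eqref{tangents} to be an equality. Since $h$ is strictly concave, this forces $p=p_*$ and then $n=n_*$.

\section{Stationary states under feedback}\label{appB}

\emph{Uniqueness.} Equation~\eqref{wmeq} has Lindblad form, with jump operators $\sqrt\eta\,c_k-iF_k$ and $\sqrt\eps\,c_k$~\cite{wm}. The support of a stationary state is invariant under all jump operators. In our schemes the $c_k$ span the $\sigma_j^-$, and $\eps>0$, so every such support contains $\ket{g\cdots g}$. If there were two stationary states, the positive and negative parts of their difference would be stationary and have orthogonal supports. This is impossible, so the stationary state is unique. The time average of any solution converges to it. By convexity, the long-time average of $\Wl$ is then at least its stationary value.

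\emph{Two emitters.} In the notation of Eq.~\eqref{basis},
\begin{equation}
c_\pm=\sqrt\Gamma\left(\ket\pm\bra{ee}+\ket{gg}\bra\pm\right).
\end{equation}
Write $p_1=p_+=p_-$ and $G_\pm=\sqrt\eta\,(c_\pm\rho+\rho c_\pm^\dagger)$. Up to Hermitian conjugation, the only nonzero elements of $G_\pm$ in the eigenbasis of $\rho$ are
\begin{align}
\bra\pm G_\pm\ket\phi&=\sqrt{\eta\Gamma}\,(p_\phi\cos\theta+p_1\sin\theta),\nonumber\\
\bra\chi G_\pm\ket\pm&=\sqrt{\eta\Gamma}\,(p_1\cos\theta-p_\chi\sin\theta).
\end{align}
They connect different eigenvalues, because $p_\phi>p_1>p_\chi$. We define Hermitian operators by
\begin{equation}
\bra\mu F_\pm\ket\nu=\frac{i\bra\mu G_\pm\ket\nu}{p_\mu-p_\nu}\qquad(p_\mu\ne p_\nu),
\end{equation}
with all other elements zero. Then $[F_\pm,\rho]=-iG_\pm$, and so $\mathcal D[F_\pm]\rho=\frac i2[F_\pm,G_\pm]$. At the state $\rho$, Eq.~\eqref{wmeq} becomes $\dot\rho=-i[H,\rho]+R$ with
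\begin{equation}
R=\sum_\pm\left(\mathcal D[c_\pm]\rho-\tfrac i2[F_\pm,G_\pm]\right).
\end{equation}
Each commutator term contributes $\sum_\nu|\bra\mu G_\pm\ket\nu|^2/(p_\mu-p_\nu)$ to $R_{\mu\mu}$. Hence $R_{\phi\phi}=-2\Gamma J_1$, $R_{\chi\chi}=2\Gamma J_2$ and $R_{++}=R_{--}=\Gamma(J_1-J_2)$, where
\begin{align}
J_1={}&p_\phi\cos^2\theta-p_1\sin^2\theta\nonumber\\
&-\eta\,\frac{(p_\phi\cos\theta+p_1\sin\theta)^2}{p_\phi-p_1},\nonumber\\
J_2={}&p_1\cos^2\theta-p_\chi\sin^2\theta\nonumber\\
&-\eta\,\frac{(p_1\cos\theta-p_\chi\sin\theta)^2}{p_1-p_\chi}.
\end{align}
Moreover $R_{+-}=0$, because $c_\pm$, $c_\pm^\dagger$, $F_\pm$ and $G_\pm$ all annihilate $\ket\mp$. Equations~\eqref{uv} are exactly the conditions $J_1=J_2=0$. When they hold, $R$ vanishes within each eigenspace of $\rho$. As in the construction of stabilizable states~\cite{sauer}, we then take $H_{\mu\nu}=iR_{\mu\nu}/(p_\mu-p_\nu)$ for $p_\mu\ne p_\nu$, and zero otherwise. This gives $\dot\rho=0$.

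\section{Ergotropy bound for correlated emitters}\label{appC}

We use the improved logarithmic Sobolev inequality of Beigi (Theorem~1 of Ref.~\cite{beigi}). Applied to $\sqrt\rho$, it states that every $N$-qubit state with entropy $Nh(p)$, $p\le1/2$, satisfies
\begin{equation}
\frac1N\sum_j\left[1-\tfrac12\|\Tr_j\sqrt\rho\,\|^2\right]\ge\tfrac12-\sqrt{p(1-p)} .
\label{lsi}
\end{equation}
Here $\|\cdot\|$ is the Hilbert--Schmidt norm and $\Tr_j$ is the partial trace over qubit $j$.

In the basis $\ket e,\ket g$ of emitter $j$, write
\begin{equation}
\sqrt\rho=\begin{pmatrix}X_j&Y_j\\Y_j^\dagger&Z_j\end{pmatrix},\qquad q_j=\Tr(X_jZ_j).
\end{equation}
Then $n_j=\|X_j\|^2+\|Y_j\|^2$ and $1-n_j=\|Z_j\|^2+\|Y_j\|^2$. Since $\Tr_j\sqrt\rho=X_j+Z_j$, Eq.~\eqref{lsi} becomes
\begin{equation}
\frac1N\sum_j\left(q_j-\|Y_j\|^2\right)\le d_{\rm col},
\label{c1}
\end{equation}
where $d_{\rm col}=\sqrt{p_{\rm col}(1-p_{\rm col})}$. From $\|\sqrt2X_j-Z_j\|^2\ge0$ we also have
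\begin{equation}
3\|Y_j\|^2\le1+n_j-2\sqrt2\,q_j .
\label{c2}
\end{equation}

For $\eta=0$ the collected modes are empty, so the record only supplies random numbers, and between unitaries the state decays freely. Suppose first that the initial state has full rank, which the evolution preserves. In the eigenbasis of $\rho$,
\begin{align}
\dot S&=\Gamma\sum_{j,\mu,\nu}|\bra\mu\sigma_j^-\ket\nu|^2\,p_\nu\ln\frac{p_\nu}{p_\mu}\nonumber\\
&\ge2\Gamma\sum_{j,\mu,\nu}|\bra\mu\sigma_j^-\ket\nu|^2\left(p_\nu-\sqrt{p_\mu p_\nu}\right)\nonumber\\
&=2\Gamma\sum_j(n_j-q_j),
\end{align}
where we used $\ln x\ge2(1-x^{-1/2})$. The entropy increases by at most $N\ln2$, so
\begin{equation}
\bar q\ge\bar n-\delta_T/2 .
\label{c3}
\end{equation}
By continuity, this holds for every initial state.

Equations~\eqref{c1} and \eqref{c2} give $(3+2\sqrt2)\,\bar q\le1+\bar n+3\bar d_{\rm col}$. We insert Eq.~\eqref{c3} and use $w_0=1/(2+2\sqrt2)$ and $(3+2\sqrt2)w_0/2<1$. The result is
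\begin{equation}
\bar n\le w_0+3w_0\,\bar d_{\rm col}+\delta_T .
\end{equation}
Finally, $d_{\rm col}^2+(\tfrac12-p_{\rm col})^2=\tfrac14$, so the Cauchy--Schwarz inequality gives
\begin{equation}
3w_0\,d_{\rm col}-p_{\rm col}\le\frac{\sqrt{1+9w_0^2}-1}{2}.
\end{equation}
Combining the last two inequalities with Eq.~\eqref{colp} proves Eq.~\eqref{col2}.

\end{document}
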